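\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HFl}{HF^{\mathrm{loc}}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Big quantum cohomology and the Hofer--Zehnder conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the homological Hofer--Zehnder conjecture for closed semipositive
symplectic manifolds whose big quantum cohomology is generically semisimple.
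This covers manifolds, such as the Grassmannians of isotropic lines, whose
quantum product cannot be made semisimple by classes of degree two.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Periodic points of Hamiltonian maps}

\subsubsection{}
By a theorem of Franks \cite{Fr}, a Hamiltonian diffeomorphism of $S^2$ with
more than two fixed points has infinitely many periodic points. Hofer and
Zehnder \cite{HZ} conjectured that on any closed symplectic manifold $M$, one
fixed point more than the Arnold conjecture requires has the same effect. In the
homological form of the conjecture, fixed points are weighted by their local
Floer homology and the threshold is $\dim H^*(M;\Q)$.

\subsubsection{}
Shelukhin \cite{Sh} proved this form of the conjecture for monotone manifolds
with semisimple \emph{small} quantum cohomology. Other proofs in special cases
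are in \cite{All,CGG}, and Atallah and Lou \cite{AL} extended the theorem to
semipositive manifolds. Bai and Xu \cite{BX} treated all compact toric
manifolds, for which the quantum product becomes semisimple after a deformation
by toric divisors. They conjectured that generic semisimplicity of the
\emph{big} quantum cohomology is always sufficient.

We prove this for all semipositive $M$, see Theorem \ref{t1}.

\subsubsection{}
There is a specific difficulty in passing from divisors to arbitrary classes.
The argument of \cite{Sh} compares $\phi$ with $\phi^p$ in characteristic $p$,
using the equivariant product of \cite{Se,SZ}. A deformation by divisors only
changes the weights with which curves are counted, and so makes sense modulo
$p$. A general deformation is a series with denominators $k!$, and has no
evident reduction modulo any prime.

We use only a finite jet of the deformation, and only curves whose energy is
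below a fixed bound. The order of the jet and the bound are both independent of
$p$. In this range transversality is compatible with the $\Z/p$-symmetry, and
the deformed differential of $\phi^p$ can be computed modulo $p$ directly.

\subsection{Assumptions}\label{s_assume}

\subsubsection{}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. We
assume it is \emph{semipositive}: there is no $\beta\in\pi_2(M)$ with
$\omega(\beta)>0$ and $3-n\le c_1(\beta)<0$. This holds if $M$ is monotone, and
whenever $n\le 3$.

Semipositivity allows us to count curves with integer coefficients by classical
methods. We do not prove the conjecture of \cite{BX} without it.

\subsubsection{}
Let $e_1=1,e_2,\dots,e_r$ be homogeneous integral classes which form a basis of
$H^{\mathrm{even}}(M;\Z)$ modulo torsion. The Poincar\'e pairing $g$ is
unimodular, and we denote the dual basis by $e^a$. For $x=\sum x_ae_a$, the big
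quantum product is
\begin{equation}\label{big}
e_a*e_b=\sum_c c_{ab}^c\,e_c\,,\qquad
c_{ab}^c=\sum_{\beta,\,k}\frac{T^{\omega(\beta)}}{k!}\,
\langle e_a,e_b,e^c,\underbrace{x,\dots,x}_{k}\rangle_{0,\beta}\,,
\end{equation}
see \cite{MS,RT}. The structure constants lie in the integral domain
$\Lambda_0[[x_1,\dots,x_r]]$, where $\Lambda_0$ consists of the series
$\sum q_iT^{\lambda_i}$ with $q_i\in\Q$ and $0\le\lambda_i\to\infty$. They do
not depend on $x_1$. Together with $g$, they define a commutative Frobenius
algebra.

We assume that this algebra is \emph{generically semisimple}, that is, its
discriminant
\begin{equation}\label{disc}
\delta=\det\big(\tr(e_a*e_b*\,\cdot\,)\big)_{a,b}
\end{equation}
is not zero.

\subsubsection{}
This forces $H^{\mathrm{odd}}(M;\Q)=0$, cf.\ \cite{HMT}. Indeed, two odd classes
with nonzero pairing would have a nonzero product of square zero. Thus
$$r=\dim H^*(M;\Q)\,.$$

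\subsection{The main result}

\subsubsection{}
An isolated fixed point $y$ of a Hamiltonian diffeomorphism $\phi$ has a local
Floer homology $\HFl(\phi,y)$, see \cite{Fl,GG}. To define it, one makes a small
nondegenerate perturbation, and keeps only the orbits and the Floer cylinders
which stay close to the orbit of $y$. It is a finitely generated abelian group.
If $\Fix\phi$ is finite, we set
$$
N(\phi)=\sum_{y\in\Fix\phi}\dim_\Q \HFl(\phi,y)\otimes\Q\,.
$$
For nondegenerate $\phi$ this is the number of fixed points. We do not require
their orbits to be contractible.

\begin{Theorem}\label{t1}
Let $M$ be a closed connected semipositive symplectic manifold with generically
semisimple big quantum cohomology. Let $\phi$ be a Hamiltonian diffeomorphism of
$M$ with finitely many fixed points. If
$$N(\phi)>\dim H^*(M;\Q)\,,$$
then $\phi$ has a periodic point of minimal period $p$ for every sufficiently
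large prime $p$.
\end{Theorem}

When $\delta|_{x=0}\ne0$, this is the characteristic zero case of the theorems
of \cite{Sh,AL}. In particular, the case $M=S^2$ is known, and we assume
$n\ge2$ from now on.

\subsubsection{}
The big quantum cohomology is generically semisimple for the symplectic
Grassmannians $IG(2,2k)$ by \cite{CMPS}, and for all coadjoint varieties by
\cite{PS}. This gives the following

\begin{Corollary}
The homological Hofer--Zehnder conjecture holds for
$$
IG(2,2k),\ k\ge3\,,\quad OG(2,2k),\ k\ge4\,,\quad
F_4/P_4\,,\quad E_6/P_2\,,\quad E_7/P_1\,,\quad E_8/P_8\,,
$$
with their homogeneous K\"ahler forms.
\end{Corollary}

The small quantum cohomology of these manifolds is not semisimple \cite{PS}.
Since they have $b_2=1$, a deformation by divisors merely rescales the quantum
parameter, and so does not help.

\subsection{Plan of the paper and credits}

\subsubsection{}
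In Section \ref{s2}, a jet of the big quantum cohomology acts on a truncated
Floer complex. The action satisfies a quadratic relation, and this relation
bounds the rank of a free module. In Section \ref{s3}, we show that the absence
of points of period $p$ produces a free module of rank $N(\phi)$, and deduce the
theorem. Appendix \ref{sA} constructs the operations.

\subsubsection{}
Floer complexes deformed by cycles are due to Usher \cite{U} and to Fukaya, Oh,
Ohta and Ono \cite{FOOO}. The use of semisimplicity in Hamiltonian dynamics goes
back to \cite{EP}, and the strategy of combining it with $\Z/p$-symmetry is
Shelukhin's. The growth under iteration of the least energy seen by the
differential is the theme of \cite{CGG}. Our transversality argument follows
\cite{FHS} and its version for involutions in \cite{KS}. Relation \eqref{swap}
is a filtered form of a relation in the field theory of \cite{PSS}, and the
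Floer equation on double covers of the cylinder is used in \cite{Se}.

We take as known the compactness, gluing and orientation theorems for Floer's
equation and for holomorphic spheres, as in \cite{Fl,FH,HS,MS,PSS}.

\section{Floer complexes below a fixed energy}\label{s2}

\subsection{Insertions of square zero}

\subsubsection{}
In this section $p$ is an odd prime, and $H^*(M;\Z)$ has no $p$-torsion. Let
$z_1,\dots,z_m$ be classes from the list $e_2,\dots,e_r$, with repetitions
allowed. Let $\Lambda_p$ be the field of series $\sum q_iT^{\lambda_i}$ with
$q_i\in\F_p$ and real exponents $\lambda_i\to\infty$. We set
$$
R=\Lambda_p[\tau_1,\dots,\tau_m]/(\tau_1^2,\dots,\tau_m^2)\,,\qquad
\tau_I=\prod_{l\in I}\tau_l\,.
$$
A matrix over $R$ is $O(T^\lambda)$ if all exponents of $T$ in its entries are
at least $\lambda$.

The substitution $x=\sum\tau_lz_l$ turns \eqref{big} into
\begin{equation}\label{jet}
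c_{ab}^c=\sum_{\beta,\,I}T^{\omega(\beta)}\,\tau_I\,
\langle e_a,e_b,e^c,(z_l)_{l\in I}\rangle_{0,\beta}\,.
\end{equation}
The coefficients in \eqref{jet} are integers, so we may read it in $R$.

\subsubsection{}
Let $H_t$ be a Hamiltonian and $J_t$ a family of compatible almost complex
structures, both of period $1$. We consider finite energy solutions of
\begin{equation}\label{floer}
\partial_su+J_t(\partial_tu-X_{H_t})=0\,,\qquad
u:\Sigma_p=\R\times\R/p\Z\to M\,,
\end{equation}
and call them cylinders. The energy is $\cE(u)=\int|\partial_su|^2$, and $u$ is
\emph{stationary} if $\cE(u)=0$. In this section all $p$-periodic orbits of $H$
are assumed nondegenerate.

\subsubsection{}
A \emph{cluster} is a time $t\in\R/\Z$ together with a nonconstant simple
$J_t$-holomorphic stable map of genus zero \cite[Section 6.1]{MS}. We regard its
image as a subset of $\R/\Z\times M$. A \emph{decorated cylinder} is a cylinder
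$u$, possibly stationary, with a finite and possibly empty set of pairwise
disjoint clusters. Each cluster is attached at one point $(s,t)$, which means
that a chosen point of it maps to $(t\bmod 1,u(s,t))$.

\begin{Definition}
The pair $(H,J)$ is \emph{regular up to energy} $E$ if, for each combinatorial
type, the space of clusters and the space of decorated cylinders with
$\cE(u)\le E$ are cut out transversally.
\end{Definition}

\subsubsection{}
Suppose $(H,J)$ is regular up to energy $E+2$. Represent the classes $z_l$ by
generic pseudocycles $f_l:Z_l\to M$. We choose them independently, even if some
of the classes coincide. For $p$-periodic orbits $y,y'$ and
$I\subset\{1,\dots,m\}$, define
$$
\cM_I(y,y')=\Big\{\big(u,(w_l,\zeta_l)_{l\in I}\big)\ \Big|\
w_l\in\Sigma_p,\ \zeta_l\in Z_l,\ u(w_l)=f_l(\zeta_l)\Big\}\Big/\R\,,
$$
where $u$ is a nonstationary cylinder from $y$ to $y'$.

Let $C$ be the free $\Z/2$-graded $R$-module on all $p$-periodic orbits. We set
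\begin{equation}\label{diff}
\partial y=\sum_{y',\,I}\ \sum_{u}\pm\,T^{\cE(u)}\,\tau_I\,y'\,,
\end{equation}
where the inner sum is over the zero-dimensional components of $\cM_I(y,y')$
with $\cE(u)<E$. The signs are given by the usual orientation lines of the
orbits. Since each $Z_l$ is used at most once, no factorials appear.

\subsection{The action of quantum cohomology}

\subsubsection{}
For even operators $P,Q$ on $C$ or on $C\otimes_RC$, we write $P\sim Q$ if
$$
P-Q=\partial h+h\partial+O(T^{E-1})\qquad\text{for some }h=O(T^{-1})\,.
$$
Let $\sigma$ be the exchange of the factors of $C\otimes_RC$, with the Koszul
sign.

\begin{Proposition}\label{p_ops}
There are even operators $A_1,\dots,A_r=O(T^{-1})$ on $C$ such that
$\partial A_a=A_a\partial+O(T^{E-1})$ and
\begin{gather}
A_1\sim1\,,\qquad A_aA_b\sim\sum_c c_{ab}^c\,A_c\,,\label{module}\\
\sigma D\sim\pm D\,,\qquad\text{where}\quad
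D=\sum_{a,b}g^{ab}A_a\otimes A_b\,.\label{swap}
\end{gather}
\end{Proposition}

\noindent
The proof is in Appendix \ref{sA}. The overall sign in \eqref{swap} will not
matter.

\subsubsection{}
The operator $D$ counts pairs of cylinders which meet at a prescribed point of
the domain. Relation \eqref{swap} says that, up to homotopy, two cylinders which
meet may exchange their outgoing ends.

\subsection{A bound on the rank}

\subsubsection{}
Fix $N$, a $\Z/2$-grading of the standard basis of $\Z^N$, and a sign. Let
$\mathcal P$ be the polynomial ring over $\Z$ in indeterminates $c_{ab}^c$ and
in the entries of $r$ even matrices $B_a$ of size $N$. Let
$\rho_1,\rho_2,\ldots\in\mathcal P$ be the finitely many equations which express
the following conditions:
\begin{itemize}
\item[(i)] $c_{ab}^c$ and $g$ define a commutative Frobenius algebra with unit
$e_1$;
\item[(ii)] $B_1=1$ and $B_aB_b=\sum_c c_{ab}^cB_c$;
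\item[(iii)] $\sigma D_B=\pm D_B$, where $D_B=\sum g^{ab}B_a\otimes B_b$.
\end{itemize}
Formula \eqref{disc} defines an element $\delta\in\mathcal P$.

\begin{Lemma}\label{l_alg}
If $N>r$, there are $K\ge1$ and $F_i\in\mathcal P$ such that
\begin{equation}\label{null}
\delta^K=\sum_iF_i\,\rho_i\,.
\end{equation}
\end{Lemma}

\begin{proof}
We must show that $\delta$ lies in every prime ideal containing the $\rho_i$.
Otherwise, (i)--(iii) have a solution with $\delta\ne0$ over some algebraically
closed field $k$. The algebra then has a basis of orthogonal idempotents
$\epsilon_1,\dots,\epsilon_r$, and
$$
\sum g^{ab}e_a\otimes e_b=\sum_j
\frac{\epsilon_j\otimes\epsilon_j}{g(\epsilon_j,\epsilon_j)}\,.
$$
By (ii), $k^N$ is the direct sum of the graded subspaces $V_j=\epsilon_jk^N$.
The operator $D_B$ acts on $V_j\otimes V_j$ by a nonzero scalar. By (iii),
$\sigma$ is a scalar on $V_j\otimes V_j$. However, for independent homogeneous
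vectors $v$ and $w$, the vector $\sigma(v\otimes w)=\pm w\otimes v$ is not a
multiple of $v\otimes w$. Hence $\dim V_j\le1$ for all $j$, and $N\le r$.
\end{proof}

\subsubsection{}\label{s_Kd}
For given $N$ there are finitely many gradings and signs. We may therefore use
one exponent $K$ for all of them, and one bound $d$ on the degrees of the $F_i$.
The numbers $K$ and $d$ depend only on $N$ and $g$. Since \eqref{null} holds
over $\Z$, they do not depend on $p$.

\section{Iterates of large prime order}\label{s3}

Let $\phi$ be generated by a $1$-periodic Hamiltonian $H^0$, and suppose
$\Fix\phi$ is finite. Fix a compatible almost complex structure $J^0$. We
identify fixed points with their orbits.

\subsection{Cylinders of small energy}

\subsubsection{}
The following standard fact concerns cylinders of period $1$, so the constant in
it has nothing to do with $p$.

\begin{Lemma}\label{l_small}
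There is $\varepsilon>0$ with the following property. Let
$(H^k,J^k)\to(H^0,J^0)$ in $C^\infty$, and let $u_k:\Sigma_1\to M$ be cylinders
for $(H^k,J^k)$ with $\cE(u_k)\le\varepsilon$. Then a subsequence converges to
a stationary cylinder of $H^0$, in $C^1$ and uniformly on all of $\Sigma_1$.
\end{Lemma}

\begin{proof}
Take $\varepsilon$ smaller than the area of every nonconstant $J^0$-holomorphic
sphere. Then there is no bubbling. Any sequence of translates of the $u_k$ has a
subsequence which converges in $C^\infty_{\mathrm{loc}}$ to a cylinder for
$(H^0,J^0)$ of energy at most $\varepsilon$.

Suppose all these limits are stationary. Then the loops $u_k(s,\cdot)$ approach
the finite set of orbits of $H^0$, and $\partial_su_k\to0$, uniformly in $s$.
Since $\R$ is connected, each $u_k$ with large $k$ stays near a single orbit,
and the conclusion holds.

It remains to choose $\varepsilon$ so that all cylinders for $(H^0,J^0)$ of
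energy at most $\varepsilon$ are stationary. If this were impossible, there
would be nonstationary cylinders with energies tending to zero. By the previous
paragraph, they would eventually stay near a single orbit, and be asymptotic to
it at both ends. Their energy would vanish by Stokes' theorem.
\end{proof}

\subsubsection{}\label{s_local}
Let $(H,J)$ be close to $(H^0,J^0)$. Each $1$-periodic orbit $y$ of $H$ is close
to a unique orbit $y^0$ of $H^0$. Let $a(y)$ be the difference of their actions,
computed with a thin cylinder joining them. Then $a(y)\to0$ as $H\to H^0$, and a
cylinder from $y$ to $y'$ which stays near $y^0$ has energy $a(y)-a(y')$.

By Lemma \ref{l_small}, the cylinders of energy at most $\varepsilon$ are thus
precisely those which enter the definition of the groups $\HFl(\phi,y^0)$. We
call them \emph{local}.

\subsubsection{}\label{s_hyp}
Until the end of Section \ref{s_modp}, we fix $E>1$ and an odd prime $p$ such
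that
\begin{itemize}
\item[(a)] $p\,\varepsilon>E+2$;
\item[(b)] no eigenvalue of $d\phi$ at a fixed point is a primitive $p$th root
of unity;
\item[(c)] $\Fix\phi^p=\Fix\phi$.
\end{itemize}
The meaning of ``close to $(H^0,J^0)$'' may now depend on $p$.

\begin{Lemma}\label{l_orbits}
If $H$ is close to $H^0$ and its $1$-periodic orbits are nondegenerate, then all
its $p$-periodic orbits are $1$-periodic, and they are nondegenerate as
$p$-periodic orbits.
\end{Lemma}

\begin{proof}
This is the argument of \cite{SS}. Let $\psi$ be the time one map of $H$. By
(c), a fixed point $y$ of $\psi^p$ is close to some $y^0\in\Fix\phi$. In a
chart, with $L=d\phi(y^0)$, we have
$$
0=\sum_{j=0}^{p-1}\big(\psi^j(\psi(y))-\psi^j(y)\big)
=\big(1+L+\dots+L^{p-1}+o(1)\big)\,(\psi(y)-y)\,.
$$
The matrix is invertible by (b), so $\psi(y)=y$. The eigenvalues of $d\psi(y)$
differ from $1$ by hypothesis, and from the other $p$th roots of unity by (b).
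\end{proof}

\subsection{Equivariant transversality}

\subsubsection{}
Because $H$ and $J$ have period $1$, the rotation $t\mapsto t+1$ defines an
action of $\Z/p$ on the solutions of \eqref{floer}. An invariant cylinder is the
$p$-fold cover $\tilde u$ of a cylinder $u:\Sigma_1\to M$, and
$\cE(\tilde u)=p\,\cE(u)$. By (a), the invariant cylinders of energy at most
$E+2$ are covers of local ones.

The linearization of \eqref{floer} at $\tilde u$ splits as
\begin{equation}\label{split}
\mathcal D_{\tilde u}=\mathcal D_u\oplus\mathcal D_u^\perp\,,
\end{equation}
according to the invariant sections and the sections with zero average over
$\Z/p$.

\begin{Lemma}\label{l_cover}
If $(H,J)$ is close to $(H^0,J^0)$, then $\mathcal D_u^\perp$ is invertible for
every local cylinder $u$.
\end{Lemma}

\begin{proof}
At a stationary cylinder $y^0$ of $(H^0,J^0)$, the linearization is
$\partial_s+\mathcal A$, where $\mathcal A$ is a self-adjoint elliptic operator
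on $p$-periodic vector fields along $y^0$. Its kernel is $\ker(L^p-1)$. This
equals $\ker(L-1)$ by (b), and so consists of invariant fields. Therefore
$\mathcal A$ is invertible on the fields with zero average, and so is
$\partial_s+\mathcal A:W^{1,2}\to L^2$.

By Lemma \ref{l_small}, the coefficients of $\mathcal D_u^\perp$ are uniformly
close to those of one of these finitely many invertible operators.
\end{proof}

\subsubsection{}
The remaining cylinders are somewhere injective in the sense needed to perturb a
$1$-periodic $J$.

\begin{Lemma}\label{l_inj}
Let $H$ be as in Lemma \ref{l_orbits}, and let $u:\Sigma_p\to M$ be a cylinder
which is not invariant. There is an open dense set of points $(s,t)$ at which
$\partial_su\ne0$, the value $u(s,t)$ differs from the asymptotes of $u$ at time
$t$, and
$$
u(s,t)\ne u(s',t+j)\qquad\text{for all }(s',j)\in\R\times\Z/p\,,\
(s',j)\ne(s,0)\,.
$$
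\end{Lemma}

\begin{proof}
By Lemma \ref{l_orbits}, $u$ is not stationary. By \cite[Section 4]{FHS}, the
zeros of $\partial_su$ are discrete, and the conditions which do not involve
$j\ne0$ hold on an open dense set $U$.

Fix $j\ne0$ and put $v(s,t)=u(s,t+j)$. This is a solution with the same
asymptotes as $u$, so the condition $u(s,t)\notin v(\R,t)$ is open in $U$.
Suppose it fails on a nonempty open subset of $U$. Away from a countable set,
$\Sigma_p$ is a countable union of closed discs which are embedded by
$(s,t)\mapsto(t,v(s,t))$. By Baire's theorem, on a smaller open set we have
$$
u(s,t)=v(f(s,t),t)
$$
with $f$ smooth and $\partial_sv\ne0$. Subtracting the equations for $u$ and
$v$, we get
$$
(\partial_sf-1)\,\partial_sv+\partial_tf\,J_t\partial_sv=0\,.
$$
Hence $f=s+s_0$, and $u(s,t)=u(s+s_0,t+j)$ everywhere by unique continuation.
Iterating $p$ times, we find $u(s,t)=u(s+ps_0,t)$. Since $0<\cE(u)<\infty$,
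this forces $s_0=0$. But $j$ generates $\Z/p$, so $u$ is invariant, a
contradiction.
\end{proof}

\subsubsection{}

\begin{Proposition}\label{p_reg}
Let $H$ be close to $H^0$, with nondegenerate $1$-periodic orbits. For a generic
$1$-periodic $J$ close to $J^0$, the pair $(H,J)$ is regular up to energy $E+2$
on $\Sigma_p$.
\end{Proposition}

\begin{proof}
We check that the universal moduli spaces, in which $J$ varies, are cut out
transversally, and apply the Sard--Smale theorem. For clusters this is
\cite[Chapter 6]{MS}; moreover, the evaluation at one point of a cluster is a
submersion on the universal space. Disjoint clusters can be perturbed
independently. There are three kinds of decorated cylinders.

A stationary cylinder solves \eqref{floer} for every $J$, and its linearization
is invertible. The attaching conditions are made transverse by moving the
clusters.

Let $u$ be a cylinder which is not invariant. Choose $(s,t)$ as in Lemma
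\ref{l_inj}, with $t\bmod1$ different from the times of all clusters. A
$1$-periodic variation of $J$ supported near $(t\bmod 1,u(s,t))$ does not affect
the clusters, and affects the equation for $u$ only near $(s,t)$. Consider the
linearization for $u$, restricted to the fields which vanish at the attaching
points. An element of its cokernel which annihilates all these variations
vanishes near $(s,t)$. It solves the adjoint equation away from the attaching
points, and so it is zero by unique continuation. Thus the equation for $u$ and
the attaching conditions are jointly transverse.

The same argument applies to nonstationary decorated cylinders of period $1$,
with \cite{FHS} in place of Lemma \ref{l_inj}. So these, too, are regular for
generic $J$. Finally, a decorated invariant cylinder $\tilde u$ of energy at most
$E+2$ projects to a decorated local cylinder $u$. Its attaching points remain
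distinct, because the clusters are disjoint. Transversality for $\tilde u$
follows from transversality for $u$, by \eqref{split} and Lemma \ref{l_cover}.
\end{proof}

\subsection{The differential modulo $p$}\label{s_modp}

\subsubsection{}
Choose $(H,J)$ as in Proposition \ref{p_reg}, with $H$ so close to $H^0$ that
\begin{equation}\label{quarter}
p\,|a(y)|\le\tfrac14
\end{equation}
for all orbits $y$. By Lemma \ref{l_orbits}, the elements
$\bar y=T^{-p\,a(y)}\,y$, where $y$ is a $1$-periodic orbit traversed $p$ times,
form a basis of $C$.

Let $(C_0,\partial_0)$ be the direct sum of the local Floer complexes of the
fixed points of $\phi$, with coefficients in $\F_p$.

\begin{Proposition}\label{p_diff}
In the basis $\bar y$, we have $(C,\partial)=(C_0,\partial_0)\otimes_{\F_p}R$.
\end{Proposition}

\begin{proof}
The group $\Z/p$ acts on $\cM_I(y,y')$ by rotating the domain together with the
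points $w_l$. This preserves the energy. The rotation fixes each orbit, and acts
trivially on its orientation line because $p$ is odd. Hence it preserves the
signs in \eqref{diff}, and free orbits of $\Z/p$ contribute zero in $R$.

If $I\ne\varnothing$, the action is free. Indeed, the rotation changes the
$t$-coordinate of $w_l$, and a translation in $s$ cannot undo this. If
$I=\varnothing$, a cylinder which is fixed up to translation is invariant, as at
the end of the proof of Lemma \ref{l_inj}. So only the covers $\tilde u$ of
local cylinders contribute to $\partial$. All of these have energy less than $E$
by \eqref{quarter}, and $\tilde u$ has the same index as $u$ by Lemma
\ref{l_cover}.

It remains to compare signs. The orientation line of $y$ is the determinant line
of a Cauchy--Riemann operator on a plane, which we take to be standard near the
origin. For the $p$-fold iterate of $y$ we use its pullback under the $p$th
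power map. The pullback splits as in \eqref{split}. A real representation of
$\Z/p$ without invariants has a natural complex structure, once one character is
chosen from each conjugate pair. Thus the second summands, both for planes and
for cylinders, are complex linear. Their complex orientations are compatible
with gluing. This identifies the orientation lines in periods $1$ and $p$ in
such a way that $u$ and $\tilde u$ have the same sign.

The weight $T^{p(a(y)-a(y'))}$ of $\tilde u$ is absorbed by the change of basis.
\end{proof}

\subsubsection{}
The part of this statement which concerns local cylinders agrees with the
persistence theorem of \cite{GG}. What matters for us is that the variables
$\tau_l$ have disappeared from $\partial$, although they are still present in
the quantum product \eqref{jet}.

\subsection{Proof of Theorem \ref{t1}}

\subsubsection{}
We first make the choices which are independent of $p$. Let $N=N(\phi)>r$, and
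take $K$ and $d$ from Section \ref{s_Kd}.

Since $\delta\ne0$ and $\Lambda_0[[x]]$ is a domain, some monomial
$T^\lambda x_{i_1}\cdots x_{i_m}$ has a nonzero coefficient in $\delta^K$. Put
$z_l=e_{i_l}$. After the substitution $x=\sum\tau_lz_l$, the coefficient
$$
\kappa=\big[T^\lambda\tau_1\cdots\tau_m\big]\,\delta^K
$$
equals the previous one times a product of factorials. So $\kappa\ne0$, and
$\kappa$ is an integer by \eqref{jet}. We set
$$
E=\lambda+2d+5\,.
$$

\subsubsection{}
Let $p$ be an odd prime which satisfies conditions (a) and (b) of Section
\ref{s_hyp}, does not divide $\kappa$, and is such that $H^*(M;\Z)$ and the
groups $\HFl(\phi,y)$ have no $p$-torsion. This excludes finitely many primes.

Suppose $\phi$ has no point of minimal period $p$. Then (c) holds as well, so
Propositions \ref{p_reg}, \ref{p_diff} and \ref{p_ops} apply. In particular, the
homology $V$ of $(C_0,\partial_0)$ has dimension $N$ over $\F_p$.

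\subsubsection{}
By \eqref{quarter}, passing to the basis $\bar y$ changes the exponents of $T$
in any operator on $C$ or $C\otimes C$ by at most $1$. In this basis,
$\partial=\partial_0$, the operators $A_a$ are $O(T^{-2})$, and all error terms
in Proposition \ref{p_ops} are $O(T^{E-2})$.

Choose even chain maps $\iota:V\to C_0$ and $\varpi:C_0\to V$, and a homotopy
$\eta$, all defined over $\F_p$, such that
$$
\varpi\iota=1\,,\qquad \iota\varpi=1-\partial_0\eta-\eta\partial_0\,.
$$
Put $B_a=\varpi A_a\iota=O(T^{-2})$. Since $\varpi\partial_0=0$ and
$\partial_0\iota=0$, both $\varpi A_a\partial_0$ and $\partial_0A_b\iota$ are
$O(T^{E-2})$. Therefore
$$
B_aB_b=\varpi A_aA_b\,\iota+O(T^{E-4})\,.
$$
Compose \eqref{module} with $\varpi$ and $\iota$, and \eqref{swap} with
$\varpi\otimes\varpi$ and $\iota\otimes\iota$. The homotopy terms vanish. We
conclude that the matrices $B_a$ satisfy equations (ii) and (iii) up to
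$O(T^{E-4})$. The constants \eqref{jet} are $O(T^0)$, and they satisfy (i)
exactly.

\subsubsection{}
Substitute these elements of $R$ into \eqref{null}. We have $F_i=O(T^{-2d})$ and
$\rho_i=O(T^{E-4})$, whence
$$
\delta^K=O(T^{E-4-2d})=O(T^{\lambda+1})\quad\text{in }R\,.
$$
But the coefficient of $T^\lambda\tau_1\cdots\tau_m$ in $\delta^K$ is $\kappa$,
which is not zero in $\F_p$. This contradiction proves the theorem. \qed

\appendix

\section{Constructions in Floer theory}\label{sA}

Here we prove Proposition \ref{p_ops}. The constructions follow \cite{PSS}. We
check that they work with the given $J$, with the insertions $Z_l$, and with a
small loss of energy.

\subsection{Domains and equations}

\subsubsection{}
A domain is a possibly nodal Riemann surface $S$ with a proper holomorphic map
$\pi:S\to\Sigma_p$ of degree $1$ or $2$, which is a trivial covering over the
ends. We allow one sphere component contracted by $\pi$. Some points of $S$
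carry constraints, given by pseudocycles in $M$. These points and the nodes will
be called \emph{special}.

All special points lie over one time $t_0$. We take $t_0\bmod 1$ to be a regular
value of the time function on every space of clusters.

\subsubsection{}
On $S$ we consider the equation
\begin{equation}\label{pert}
\big(du-X_H\otimes\pi^*dt-X_G\big)^{0,1}=0
\end{equation}
for the almost complex structure $J_{t\circ\pi}$. Here $G$ is a compactly
supported $1$-form on $S$ with values in $C^\infty(M)$. It vanishes near the
special points and the branch points, and it is generic on every component,
including the contracted one. In a family of domains, $G$ is chosen compatibly
with gluing at the ends of the parameter interval.

Since $G$ depends on the point of the domain, the universal space of solutions
is regular, and the evaluation at any finite set of distinct points of the
normalization of $S$ is a submersion on it, cf.\ \cite[Chapter 8]{MS}. This
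includes the solutions which stay on a single orbit. We choose $G$ first. Then
we move all pseudocycles by independent generic diffeomorphisms.

\subsubsection{}
Let $\cE(u)$ be the topological energy, that is, $\int u^*\omega$ plus the usual
integrals of $H$ over the asymptotes. It is additive under gluing, and for
\eqref{floer} it is the energy used before.

The form $H_t\,\pi^*dt$ has zero curvature. So $\cE(u)$ differs from the
geometric energy, which is nonnegative, only by a curvature integral which tends
to zero with $G$. We take all $G$ so small that $\cE(u)\ge-1$.

\subsubsection{}
For each $I$, we add free points $w_l\in S$, $l\in I$, constrained to $Z_l$. The
operator of a domain, or of a family of domains, counts rigid solutions with
$\cE(u)<E$, with the weights $\pm T^{\cE(u)}\tau_I$. It is $O(T^{-1})$. Note
that the truncation at $E$ does not affect the terms of a composition of two
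operators below $T^{E-1}$.

\subsection{Compactness}

\begin{Lemma}\label{l_comp}
Consider one of the above spaces, or a space $\cM_I(y,y')$, in energy less than
$E$. If its dimension is $0$, it is finite. If its dimension is $1$, its ends
correspond to the ends of the parameter interval, and to the breaking of one
rigid cylinder which carries a subset of the points $w_l$.
\end{Lemma}

\begin{proof}
All cylinders in a Gromov--Floer limit have energy less than $E+2$, so the
regularity hypothesis applies to them. The closures of the $Z_l$ have
codimension at least $2$ and miss the periodic orbits. Hence no point $w_l$ is
lost in an end or in a neck. By the gluing theorems, it remains to exclude
sphere bubbles and the limit sets of the pseudocycles. The latter cost $2$ in
dimension by definition.

Simple $J_t$-spheres of class $\beta$, with $t$ varying, form a manifold of
dimension $2n+2c_1(\beta)-5$. By semipositivity, every $J_t$-sphere therefore
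has $c_1\ge0$.

Take the nonconstant bubbles attached to $S$, or to one of the cylinders, and
form the union of their images in $\R/\Z\times M$. Each connected component of
the union is the image of a cluster, cf.\ \cite[Section 6.1]{MS}. The Chern
number $c$ of this cluster is at most the total Chern number of the bubbles it
replaces. We keep all its attachments at special points. If there are none, we
keep one other attachment. The resulting configuration lies in a transversally
cut out space, whose dimension we now estimate.

At a given time, the cluster moves in a space of dimension at most $2n+2c-6$.
Each attachment contributes at most $4-2n$:
\begin{itemize}
\item at a free point, we choose a point on each side and impose $2n$
conditions;
\item at a constrained point, we choose a point of the cluster and impose $2n$
conditions, and we gain at most $2$ if the constraint moves to the cluster;
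\item at a node, two attachments replace one matching condition, which gives
$2(2-2n)+2n$.
\end{itemize}
An attachment at a branch point contributes less than one at a free point. It is
transverse because the time of a branch point either is $t_0$ or moves with the
parameter, see Section \ref{s_swap}. Each point $w_l$ contributes
$2-\codim Z_l$, whichever component it lies on.

Since $n\ge2$ and there is at least one attachment, the cluster contributes at
most $2c-2$. Removing the bubbles lowers the index of the rest of the curve by
at least $2c$. So every cluster lowers the dimension by at least $2$, and none
can occur.
\end{proof}

Since $\tau_{I'}\tau_{I''}$ equals $\tau_{I'\cup I''}$ for disjoint sets and
vanishes otherwise, the broken configurations are counted by compositions with
$\partial$. Thus the operator of a domain commutes with $\partial$ up to
$O(T^{E-1})$, and the two ends of a family give operators related by $\sim$.

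\subsection{The relations}

\subsubsection{}\label{s_node}
Up to $\sim$, an operator does not depend on the small form $G$, and depends only
on the bordism classes of the constraints at the special points. Bordism classes
of pseudocycles are integral homology classes \cite{Z}, and the dependence on
them is additive. Torsion classes have order prime to $p$, so they act by zero.

The same applies to a constraint in $M\times M$ imposed at two points. A node is
such a constraint, namely the diagonal. Hence a node may be replaced by the sum
of pairs of constraints $\sum g^{ab}e_a\otimes e_b$.

\subsubsection{}
Let $A_a$ be the operator of $S=\Sigma_p$ with the constraint $e_a$ at
$(0,t_0)$. It is even, since all constraints have even codimension.

For $a=1$ there is no constraint, and we may deform $G$ to zero. By translation
invariance, the only rigid solutions are then the stationary cylinders with
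$I=\varnothing$. Thus $A_1\sim1$.

\subsubsection{}
Next, place the constraints $e_b$ and $e_a$ at $(0,t_0)$ and $(s,t_0)$, where
$0<s<\infty$. As $s\to\infty$, the domain breaks and we get $A_aA_b$.

As $s\to0$, the domain tends to a cylinder with a contracted sphere attached,
and both constraints lie on the sphere. Replace the node by
$\sum e^c\otimes e_c$. The sphere then has three fixed constrained points and a
subset of the free points $w_l$. Solutions of \eqref{pert} on it compute the
Gromov--Witten invariants in \eqref{jet}, see \cite{RT,MS}. So this end gives
$\sum c_{ab}^cA_c$, which proves \eqref{module}.

\subsubsection{}\label{s_swap}
Finally, for $0<\theta<p$, cut two copies of $\Sigma_p$ along the arc
$\{0\}\times[t_0,t_0+\theta]$ and reglue them crosswise. The result is a double
cover $S_\theta\to\Sigma_p$, branched at the endpoints of the arc. It has two
incoming and two outgoing ends, labeled by the copies they come from.

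As $\theta\to0$, the branch points collide, and $S_\theta$ tends to the union of
two cylinders meeting in a node over $(0,t_0)$. Each cylinder joins two ends with
the same label. By Section \ref{s_node}, the operator of this domain is
$\sim D$.

The same surface $S_\theta$ has a second description. Start from the two
cylinders obtained by regluing crosswise along the whole circle $s=0$, and
reglue them crosswise along the complementary arc. So, as $\theta\to p$, the
limit is again a pair of cylinders meeting in a node over $(0,t_0)$. This time
each cylinder joins two ends with different labels, and the operator is
$\sim\pm\sigma D$.

Lemma \ref{l_comp} for the family $S_\theta$ now gives \eqref{swap}. \qed

\end{document}
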